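# Efficient estimation of anisotropy and optimal isotropy tests in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian field with spectral density $f$ is observed at random sites in a cube of side $\lambda$ in $\mathbb R^d$. Eckle, van Delft and Dette proved central limit theorems at rate $\lambda^{d/2}$ for estimators of $\int f^2$ when $d\le3$, and of the squared $L^2$-distance from isotropy when $d=2$. They argued that edge effects put $d>3$ out of reach. We give estimators of both quantities that are asymptotically normal in every dimension, with a strictly smaller variance that we prove optimal. The true restriction is on smoothness: for smoothness $s$ and sufficiently dense sampling, the minimax rate is $\lambda^{-\min(d/2,\,2s)}$. Under the hypotheses of Eckle et al., the rate $\lambda^{-d/2}$ is attainable if and only if $d\le8$. We also obtain an isotropy test with exact asymptotic level and minimax separation rate for every $d\ge2$.

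## 1. Setting and previous results

Let $Z$ be a measurable, centred, stationary Gaussian field on $\mathbb R^d$ with covariance $c(h)=\int f(\omega)e^{2\pi ih\cdot\omega}d\omega$. We observe $(X_i,Z(X_i))$ for $i\le n$. The sites $X_i$ are independent, uniform on $D=[-\lambda/2,\lambda/2]^d$, and independent of $Z$. Put
$$V=\lambda^d,\qquad \rho=n/V.$$
We write $\|\cdot\|$ for the $L^2$ norm and $\mathcal H^s$ for the $L^2$-Sobolev space.

Let $P$ be averaging over the orthogonal group. It is the orthogonal projection onto radial functions, and it commutes with the Fourier transform. We estimate
$$Q=Q(f)=\|\Pi f\|^2=\|\Pi c\|^2,$$
where either $\Pi=I$, or $d\ge2$ and $\Pi=I-P$. Up to the factor $(2\pi)^d$, these are the quantities $D_{1,d}$ and $M_d$ of Eckle, van Delft and Dette [1]. The second vanishes exactly when $Z$ is isotropic.

The best results I know for this problem are those of [1]. Its hypotheses include the following, for some $\delta>2$.

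- **(E1)** $c(h)=O(|h|^{-2-\epsilon})$ for some $\epsilon>0$. Moreover $f$ is twice differentiable, and its derivatives of orders $0,1,2$ are $O(\prod_i(1+|\omega_i|)^{-1-\delta})$.
- **(E2)** $\lambda,\rho\to\infty$, and there is a cutoff $K\to\infty$ (their $a/\lambda$) with $K^d=O(\rho)$ and $K^{-1-2\delta}=o(V^{-1/2})$.

Theorems 4.4 and 4.6 of [1] give $\sqrt V$-asymptotic normality of tapered periodogram statistics, for $\Pi=I$ with $d\le3$ and for $\Pi=I-P$ with $d=2$. In our normalisation, their limiting variance is
$$8\alpha_2\int f^2(\Pi f)^2+2\alpha_4\int f^4, \tag{1}$$
with taper constants $\alpha_2,\alpha_4\ge1$. For the taper in their simulations, $\alpha_2\approx5.3$. Their isotropy test compares the estimate of $Q$ with a critical value of order $\lambda^{-1}$.

Earlier isotropy tests for irregular data use finitely many lags or frequencies [2, 3], and the recent tests [4, 5] concern lattice data. Linear spectral statistics under irregular sampling are studied in [6].

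We use several classical ideas. These are Guyon's unbiased covariance estimates [7], deletion of the diagonal in quadratic functional estimation [8, 9], and Ingster's random-sign lower bound [10] (see [11] for covariance matrices).

## 2. The estimator and the results

Throughout the upper bounds we assume, for a constant $L\ge1$,
$$f\le L,\quad \textstyle\int f\le L,\quad \rho\ge1/L,\quad n\ge4,\quad 1\le R\le\lambda/20,\quad K\ge1. \tag{S}$$
Here $R$ and $K$ are tuning parameters. Constants in $\lesssim$ depend only on $d$ and $L$, and on $s,r$ where these appear. Define the tails
$$t(R)=\int_{|h|>R}c^2,\qquad \tau(K)=\int_{|\omega|>K}f^2 .$$

Let $B=\{|h|\le R\}$ and $b=|B|\asymp R^d$. Let $\chi$ be multiplication by $1_B$, and let $T$ be the Fourier multiplier $1_{|\omega|\le K}$. Both commute with $\Pi$. Set
$$A=\chi T\Pi\chi .$$
Then $0\le A\le I$, $A=A\Pi$, and $\|A\|_{HS}^2\le\|T\chi\|_{HS}^2\lesssim bK^d$. The kernel of $A$ is bounded, real and symmetric. For $\Pi=I-P$ it is
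$$A(h,h')=1_B(h)1_B(h')\int_{|\omega|\le K}\big[\cos(2\pi\omega\cdot(h-h'))-j(|\omega||h|)\,j(|\omega||h'|)\big]d\omega,$$
where $j(x)$ is the mean of $\cos(2\pi x\theta_1)$ over unit vectors $\theta$. For $\Pi=I$, omit the second term.

Let $D_0=[-\lambda/2+R,\lambda/2-R]^d$, $v=|D_0|\asymp V$ and $w=1_{D_0}/v$. Let $W$ be the uniform probability density on
$$\{(x,y)\in D_0^2:\ |x-y|>3R\}.$$
This set omits a fraction $p\le(6R)^d/v\le1/3$ of $D_0^2$. Hence
$$\|W\|^2=\|W\|_\infty\lesssim V^{-2},\qquad \|W-w\otimes w\|^2=\frac{p}{(1-p)v^2}\lesssim bV^{-3}. \tag{2}$$

For a bounded function $G$ on $D^k$, put
$$U(G)=\frac{V^k\,(n-k)!}{n!}\sum_{i_1,\dots,i_k\ \rm distinct}G(X_{i_1},\dots,X_{i_k})\,Z(X_{i_1})\cdots Z(X_{i_k}).$$
Our estimator is
$$\widehat Q=U(H),\qquad H(u_1,u_2,u_3,u_4)=W(u_1,u_3)\,A(u_2-u_1,u_4-u_3). \tag{3}$$
The kernel $H$ is supported in $D^4$. Every lag in $B$ is available from every base point in $D_0$, so there is no edge bias. Keeping the two pairs apart suppresses the bias caused by squaring.

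**Theorem 1 (risk).** In every dimension, under (S),
$$\mathbb E(\widehat Q-Q)^2\lesssim \frac QV+\frac{R^d}{V^2}\Big(1+\frac{K^d}{\rho^4}\Big)+t(R)^2+\tau(K)^2 .$$

This bound does not require $\rho\to\infty$.

**Theorem 2 (limit laws).** Assume (S), and let $\lambda,\rho,R,K\to\infty$ with $R=o(\lambda)$. The density $f$ may depend on $\lambda$, provided $f\to f_*$ in $L^2$.

(a) Suppose $t(R)+\tau(K)=o(V^{-1/2})$ and $R^dK^d=o(\rho^4V)$. Then
$$\sqrt V(\widehat Q-Q)\Rightarrow N(0,\sigma^2(f_*)),\qquad \sigma^2(f)=8\int f^2(\Pi f)^2,$$
and $V\,\mathbb E(\widehat Q-Q)^2\to\sigma^2(f_*)$.

(b) Let $\Pi=I-P$. Suppose $Q=o(R^d/V)$, $t(R)=o(R^{-d/2})$ and $K^d=o(\rho^4)$. Then
$$\frac V{\sqrt b}\big(\widehat Q-\langle c,Ac\rangle\big)\Rightarrow N\Big(0,\,4\int f_*^4\Big).$$
Under isotropy, $Q=\langle c,Ac\rangle=0$.

For example, part (a) with $R=\log^2\lambda$ and $K=\sqrt\lambda$ covers every linearly deformed Matérn field. This holds for every $d$, every smoothness parameter $\nu>0$, and arbitrarily slow growth of $\rho$. Indeed, $t$ decays exponentially and $\tau(K)\asymp K^{-d-4\nu}$.

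The variance $\sigma^2(f)$ is strictly smaller than (1) for every $f\ne0$. It is optimal in the following sense.

**Theorem 3 (efficiency).** Let $f$ be a bounded continuous spectral density with $\inf_\omega(1+|\omega|)^mf(\omega)>0$ for some $m$. For each $\eta>0$ there are an even $\varphi\in C_c^\infty$ and $\Delta<\infty$ such that, for arbitrary sample sizes $n(\lambda)$,
$$\liminf_{\lambda\to\infty}\ \inf_{\widetilde Q}\ \sup_{|\theta|\le\Delta/\sqrt V}V\,\mathbb E_{f+\theta\varphi}\big(\widetilde Q-Q(f+\theta\varphi)\big)^2\ge\sigma^2(f)-\eta .$$
The infimum is over all estimators.

If $f$ also satisfies the conditions of Theorem 2(a), so does every sequence $f+\theta\varphi$ with $\theta=O(V^{-1/2})$. Thus $\widehat Q$ attains this bound.

For $s,r>0$, let $\mathcal F$ be the class of spectral densities satisfying
$$f\le L,\quad \textstyle\int f\le L,\quad \|f\|\ge1/L,\qquad t(x)\le Lx^{-2s},\quad \tau(x)\le Lx^{-2r}\quad(x\ge1).$$
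The condition on $t$ follows from a bound on $\|f\|_{\mathcal H^s}$. We take $L$ sufficiently large in terms of $d,s,r$.

**Theorem 4 (minimax rate).** Let $\varepsilon=\lambda^{-\min(d/2,\,2s)}$. For large $\lambda$ and every $n$,
$$\inf_{\widetilde Q}\sup_{f\in\mathcal F}\mathbb E(\widetilde Q-Q)^2\gtrsim\varepsilon^2 .$$
If $\varepsilon\rho^{8r/d}\ge1$, this rate is attained by $\widehat Q$ with $R=\lambda/20$ and $K=\rho^{4/d}$.

This tuning does not depend on $s$, $r$ or $L$. For $s<d/4$ the rate is slower than the rate $V^{-4s/(4s+d)}$ familiar from independent data, because lags outside $D-D$ are never observed.

For the test we need a pilot estimate of $f$. Let $\ell=\min(R,\log\lambda)$, $\kappa(h)=\prod_i(1-|h_i|/\ell)_+$ and
$$G_\omega(x,u)=w(x)\kappa(u-x)\cos(2\pi\omega\cdot(u-x)).$$
Let $\tilde f(\omega)$ be $U(G_\omega)$ clipped to $[0,\ell]$ when $|\omega|\le\ell$, and zero otherwise. With $\Pi=I-P$ and $z_{1-\alpha}$ the normal quantile, reject isotropy when
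$$\widehat Q>2z_{1-\alpha}\,\frac{\sqrt b}{V}\,\|\tilde f\|_4^2 . \tag{4}$$

**Theorem 5 (optimal test).** Let $d\ge2$, $s>d/4$ and $\varepsilon=V^{-4s/(4s+d)}$.

(a) Suppose $\varepsilon\rho^{8r/d}\to\infty$, and take $R=\varepsilon^{-1/(2s)}$ and $K=\varepsilon^{-1/(2r)}$. The rejection probability of (4) tends to $\alpha$ uniformly over isotropic $f\in\mathcal F$. It tends to $1$ uniformly over $\{f\in\mathcal F:Q\ge\varepsilon'\}$ whenever $\varepsilon'/\varepsilon\to\infty$.

(b) Let $0<\varepsilon'=o(\varepsilon)$. For arbitrary sample sizes, the minimal power of any test over $\{f\in\mathcal F:Q\ge\varepsilon'\}$ exceeds its size over isotropic $f\in\mathcal F$ by at most $o(1)$.

For $d=s=2$, the dimension and smoothness in [1], this gives $\varepsilon=\lambda^{-8/5}$, compared with their critical value of order $\lambda^{-1}$.

**Corollary 6 (the critical dimension is 8).** Assume (E2).

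(a) Let $d\le8$ and let $f$ satisfy (E1). With $R=\lambda/20$ we have $\mathbb E(\widehat Q-Q)^2=O(1/V)$. The conclusion of Theorem 2(a) holds with $R=\lambda/\log\lambda$ if $d\le7$. If $d=8$, it holds when $R/\lambda\to0$ sufficiently slowly, depending on $f$.

(b) Let $d\ge9$. For every sequence of estimators $\widetilde Q$, there is a fixed $f$ satisfying (E1) for which $\sqrt V(\widetilde Q-Q)$ is not tight.

Theorems 1, 2(a) and 3 also hold for $\Pi=P$, with the same proofs. This covers the quantity $D_{2,d}$ of [1]. I do not determine minimax rates for designs sparser than those allowed in Theorems 4 and 5.

## 3. Expansion of the estimator

### 3.1 Standard tools

Let $C$ be convolution with $c$, so that $0\le C\le L$ on $L^2(\mathbb R^d)$. For a set $S$ of variables, $C_S$ applies $C$ in each variable of $S$.

Represent $Z$ as a moving average of white noise whose kernel has Fourier transform $\sqrt f$. The Wick-ordered integral
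$$I_k(G)=\int G(u)\,{:}Z(u_1)\cdots Z(u_k){:}\,du$$
is then the multiple Wiener integral of $(C^{1/2})^{\otimes k}G$. Writing $G^\pi$ for $G$ with its variables permuted,
$$\mathbb EI_k(G)^2=\sum_{\pi}\langle G,C^{\otimes k}G^\pi\rangle\le k!\,\langle G,C^{\otimes k}G\rangle\le k!\,L^k\|G\|^2. \tag{5}$$
We also use Wick's formula, and the equivalence of the $L^2$ and $L^4$ norms on a sum of Wiener chaoses of bounded order [12].

For a nonempty proper subset $S$ of the variables, define the *flattening* $G_S$ as the operator $\phi\mapsto\int G(u)\phi(u_S)\,du_S$. Its adjoint is $G_{S^c}$.

Nualart and Peccati [13] show that multiple Wiener integrals of a fixed order $k\ge2$ are asymptotically normal if their variances converge and the contractions of orders $1,\dots,k-1$ of their symmetric kernels tend to zero in $L^2$. Each contraction has the form $M^*M$ for a flattening $M$, and $\|M^*M\|_{HS}\le\|M\|_{op}\|M\|_{HS}$. Symmetrising and applying $(C^{1/2})^{\otimes k}$ multiplies the largest flattening norm by at most $L^{k/2}$. This gives the following criterion.

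**(N)** If $\mathbb EI_k(G)^2\to\sigma^2<\infty$ and $\max_S\|G_S\|_{op}\to0$, then $I_k(G)\Rightarrow N(0,\sigma^2)$.

By Hoeffding's variance formula [14], a U-statistic of fixed order with kernel $\Psi$ has variance at most a constant times $\sum_{S\ne\emptyset}n^{-|S|}\mathbb E[\mathbb E(\Psi\mid X_S)^2]$. Apply this to $U(G)$ conditionally on $Z$. The conditional expectation of its kernel given $X_S=u_S$ is
$$V^{|S|}\,Y_S(u_S)\prod_{i\in S}Z(u_i),\qquad Y_S(u_S)=\int G(u)\prod_{j\notin S}Z(u_j)\,du_{S^c}.$$
Cauchy–Schwarz and the equivalence of norms now give, for $k\le4$,
$$\mathbb E\big(U(G)-\mathbb E[U(G)\mid Z]\big)^2\lesssim\sum_{S\ne\emptyset}\rho^{-|S|}\int\mathbb E\,Y_S(u_S)^2\,du_S . \tag{6}$$

### 3.2 Bounds on the kernel

The following bounds do not depend on $K$.

**Lemma 7.** Define $H$ by (3), with $W$ any bounded symmetric function supported in $D_0^2$. Then:

1. $\|H_{12}\|_{op}\le\|W\|$.
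2. $\|H_{13}\|_{op}\le b\|W\|_\infty$ and $\|H_{14}\|_{op}\le b\|W\|_\infty$.
3. $\|H_i\|_{op}^2\le bV\|W\|_\infty^2$ for $i=1,\dots,4$.
4. $\langle H,C_SH\rangle\lesssim b\|W\|^2$ for every nonempty $S$.

*Proof.* (1) In the coordinates (base point, lag), $H_{12}=W\otimes A$.

(2) We have $H_{13}\phi=(W\phi)*A$, a convolution on $\mathbb R^{2d}$. Put $e_\omega(h)=e^{2\pi i\omega\cdot h}$. The values of the Fourier transform of the kernel $A$ have the form $\langle 1_Be_\omega,A1_Be_{\omega'}\rangle$, so their modulus is at most $b$. This gives the first bound.

For the second,
$$H_{14}\phi(u_2,y)=\int W(x,y)\,[A\phi(x,y+\cdot)](u_2-x)\,dx .$$
The integrand vanishes unless $u_2-x\in B$. Apply Cauchy–Schwarz in $x$, and then integrate in $u_2$ and $y$:
$$\|H_{14}\phi\|^2\le b\|W\|_\infty^2\iint\!\!\int_B|\phi(x,y+h)|^2\,dh\,dx\,dy=b^2\|W\|_\infty^2\|\phi\|^2 .$$

(3) Let $\mu(x)=\int W(x,y)^2dy$. We have
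$$H_1\phi(u_2,y,y+h')=\int_B W(u_2-h,y)\,\phi(u_2-h)\,A(h,h')\,dh,$$
$$H_2\phi(x,y,y+h')=W(x,y)\,[A\phi(x+\cdot)](h').$$
Square, integrate first in $h'$, and use $\|A\|_{op}\le1$. This gives
$$\|H_i\phi\|^2\le\int m_i|\phi|^2,\qquad m_1=b\mu,\quad m_2=\mu*1_B .$$
The cases $i=3,4$ are symmetric. In each case $\|m_i\|_\infty\le bV\|W\|_\infty^2$ and $\int m_i=b\|W\|^2$.

(4) By the preceding inequality,
$$\langle H,C_{\{i\}}H\rangle=\int f(\omega)\|H_i(1_De_\omega)\|^2d\omega\le Lb\|W\|^2 .$$
For $i\in S$ we have $C_S\le L^{|S|-1}C_{\{i\}}$. ∎

Now return to the weight $W$ of Section 2. Put
$$w_1(x)=\int W(x,y)\,dy,\qquad J(x,u)=w_1(x)(Ac)(u-x),$$
and abbreviate $t=t(R)$, $\tau=\tau(K)$.

**Proposition 8.** Under (S),
$$\widehat Q=\langle c,Ac\rangle+2I_2(J)+I_4(H)+\mathcal R,$$
where $\mathbb EI_2(J)^2\lesssim Q/V$, $\ \mathbb EI_4(H)^2\lesssim b/V^2$, and
$$\mathbb E\mathcal R^2\lesssim\frac{b^2t^2}{V^2}+\frac{b^2t}{V^3}+\frac1\rho\Big(\frac QV+\frac b{V^2}\Big)+\frac{bK^d}{\rho^4V^2}. \tag{7}$$
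Moreover,
$$0\le Q-\langle c,Ac\rangle\le3t+2\tau,\qquad \|Ac-\Pi c\|\le2\sqrt t+\sqrt\tau . \tag{8}$$

*Proof.* Let $\Gamma(u,u')=c(u-u')1_{D^2}(u,u')$ and $J^{ij}=H_{ij}\Gamma$. Wick's formula gives
$$\mathbb E[\widehat Q\mid Z]=\int H\,Z^{\otimes4}=I_4(H)+\sum_{i<j}I_2(J^{ij})+\sum_{j=2}^4\langle\Gamma,H_{1j}\Gamma\rangle .$$
The bound on $I_4(H)$ follows from (2), (5) and Lemma 7(4).

*Contractions within a pair.* We have $J^{12}=J^{34}=J$ and $\langle\Gamma,H_{12}\Gamma\rangle=\langle c,Ac\rangle$. Also $\|J\|^2=\|w_1\|^2\|A\Pi c\|^2\lesssim Q/V$.

*Contractions across the pairs.* On the support of $H$ we have $|u_i-u_j|>R$ whenever $i\le2<j$. In these terms, $\Gamma$ may therefore be replaced by $\Gamma1_{|u-u'|>R}$, whose squared norm is at most $Vt$. Lemma 7(2) gives
$$\|J^{ij}\|^2\lesssim b^2V^{-3}t\quad(i\le2<j),\qquad |\langle\Gamma,H_{1j}\Gamma\rangle|\lesssim bt/V\quad(j=3,4).$$
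These account for the first two terms of (7).

*Sampling error.* Apply (6). For $|S|=4$, the integral there equals $\|W\|^2\|A\|_{HS}^2\lesssim bK^d/V^2$. For $1\le|S|\le3$, Wick's formula gives
$$Y_S(u_S)=I_{4-|S|}(H(u_S,\cdot))+\sum_{\{i,j\}\subset S^c}I_{2-|S|}(J^{ij}(u_S,\cdot)),$$
where $I_0$ is the identity on constants. Using (5), Lemma 7(4) and $t\le L^2$, we get
$$\int\mathbb EY_S^2\lesssim\langle H,C_{S^c}H\rangle+\sum_{i<j}\|J^{ij}\|^2\lesssim \frac b{V^2}+\frac QV .$$
This proves (7).

*Bias.* With $q=\Pi c$ we have $\langle c,Ac\rangle=\|T\chi q\|^2$, so
$$Q-\langle c,Ac\rangle=\|(1-\chi)q\|^2+\|(1-T)\chi q\|^2 .$$
Since $\|(1-\chi)q\|^2\le t$, $\|(1-T)q\|^2\le\tau$ and $Ac=\chi T\chi q$, both parts of (8) follow from the triangle inequality. ∎

Theorem 1 follows at once, because $b\lesssim V$ and $t\le L^2$.

## 4. Proof of Theorem 2

Let $c_*$ be the inverse Fourier transform of $f_*$. Let $g=c_**c_*$, so that $\hat g=f_*^2$, and write $g_h=g(\cdot-h)$. For $\phi\in L^2(B)$ put
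$$\Lambda(\phi)=I_2\big(w(u_1)\phi(u_2-u_1)\big).$$
Its variance is $\langle\phi,\Sigma\phi\rangle$, where, with $\gamma=w*w$,
$$\Sigma(h,h')=\int\gamma(z)\big[c(z)c(z+h-h')+c(z+h)c(z-h')\big]dz .$$
Since $c$ and $\gamma$ are even, as functions on $\mathbb R^d$,
$$v\Sigma(\cdot,h')=C\big[(v\gamma c)(\cdot-h')\big]+C\big[v\gamma\;c(\cdot+h')\big].$$
Here $v\gamma(z)=\prod_i(1-|z_i|/(\lambda-2R))_+$. Hence, uniformly in $h'\in B$,
$$\|(1-v\gamma)\,c(\cdot+h')\|^2\lesssim\int\min\{1,(R+|z|)/\lambda\}^2c(z)^2dz\to0,$$
by dominated convergence and $c\to c_*$ in $L^2$. Also $\|c*c-g\|\le2L\|f-f_*\|\to0$. Therefore
$$\sup_{h'\in B}\|v\Sigma(\cdot,h')-g_{h'}-g_{-h'}\|\to0 . \tag{9}$$
Note also that $v/V\to1$.

### Part (a)

By Proposition 8, $\sqrt V(\widehat Q-Q)-2\sqrt VI_2(J)\to0$ in mean square.

Fix an even $\phi\in C_c(\mathbb R^d)$; its support is eventually contained in $B$. By (2), $\|w_1-w\|\le\sqrt v\,\|W-w\otimes w\|=o(V^{-1/2})$. Together with (5) and (8), this yields
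$$\limsup V\,\mathbb E\big(I_2(J)-\Lambda(\phi)\big)^2\lesssim\|\Pi c_*-\phi\|^2 .$$

By (9), $V\,\mathbb E\Lambda(\phi)^2\to2\langle\phi,g*\phi\rangle=2\int f_*^2\hat\phi^2$. The kernel of $\sqrt V\Lambda(\phi)$ has operator norm at most $\sqrt V\|\phi\|_1/v\to0$, so (N) applies.

Now let $\phi\to\Pi c_*$ in $L^2$. We obtain the normal limit and convergence of second moments, with variance $4\cdot2\int f_*^2(\Pi f_*)^2$. ∎

### Part (b)

By Proposition 8,
$$Vb^{-1/2}\big(\widehat Q-\langle c,Ac\rangle-I_4(H)\big)\to0$$
in mean square. By Lemma 7 and (2), every flattening of $Vb^{-1/2}H$ has norm $O(b^{-1/2})$. By (N), it remains to prove
$$\mathbb EI_4(H)^2=(4\|g\|^2+o(1))\,b/V^2 . \tag{10}$$
We may replace $W$ by $w\otimes w$. By (2), (5) and Lemma 7(4), this changes $I_4(H)$ by a variable with second moment $O(b^2/V^3)=o(b/V^2)$.

*Reduction to a trace.* Define $\Phi:L^2(B)\to L^2(\mathbb R^{2d})$ by
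$$\Phi\phi=(C^{1/2})^{\otimes2}\big[w(u_1)\phi(u_2-u_1)\big].$$
Let $\mathsf S$ swap $u_1$ and $u_2$, and let $\widetilde H=(C^{1/2})^{\otimes4}H$. Regard $\Sigma$ as an operator on $L^2(B)$. Then
$$\Sigma=\Phi^*(I+\mathsf S)\Phi,\qquad \widetilde H_{12}=\Phi A\Phi^*\ge0,\qquad \operatorname{tr}\widetilde H_{12}\le\|\Phi\|_{HS}^2=b\int\gamma c^2\lesssim b/V .$$

Consider $\mathbb EI_4(H)^2=\sum_\pi\langle\widetilde H,\widetilde H^\pi\rangle$. The eight permutations that preserve the partition $\{12\mid34\}$ contribute
$$2\operatorname{tr}\big(\widetilde H_{12}(I+\mathsf S)\widetilde H_{12}(I+\mathsf S)\big)=2\operatorname{tr}(A\Sigma A\Sigma).$$
For each other permutation, Lemma 7(2) gives $\|(\widetilde H^\pi)_{12}\|_{op}\lesssim b/V^2$. Its contribution is therefore at most $\operatorname{tr}(\widetilde H_{12})\,\|(\widetilde H^\pi)_{12}\|_{op}\lesssim b^2/V^3$ in absolute value, which is negligible.

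*Evaluation of the trace.* For $d\ge2$ and any $\phi\in L^2$,
$$\|P[\phi(\cdot-h)]\|\to0\qquad(|h|\to\infty). \tag{11}$$
Indeed, if $\phi$ has compact support, its translate is supported in a cone whose solid angle tends to zero. Cauchy–Schwarz on each sphere gives (11), and the general case follows by density.

Let $B'=\{\sqrt R\le|h|\le R-\sqrt R\}$, so that $|B\setminus B'|=o(b)$. Uniformly for $h\in B'$, each of
$$\|(1-\chi)g_h\|,\qquad \|(1-T)g_h\|,\qquad \|Pg_h\|,\qquad \langle g_h,g_{-h}\rangle$$
tends to zero. By (9), the columns indexed by $h\in B'$ of both $v\Sigma$ and $vA\Sigma$ therefore equal $g_h+g_{-h}+o(1)$ in $L^2$, uniformly in $h$. All other columns have bounded norm.

Integrating over $h\in B$ gives
$$\|v\Sigma\|_{HS}^2=2b\|g\|^2+o(b),\qquad \|vA\Sigma-v\Sigma\|_{HS}^2=o(b).$$
Hence $v^2\operatorname{tr}(A\Sigma A\Sigma)=2b\|g\|^2+o(b)$. This proves (10), and $\|g\|^2=\int f_*^4$. ∎

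### The pilot estimate

**Lemma 9.** Under the assumptions preceding part (a) of Theorem 2, $\|\tilde f-f_*\|_4\to0$ in probability.

*Proof.* The mean of $U(G_\omega)$ is $\bar f(\omega)=\widehat{\kappa c}(\omega)$. This is a Fejér mean of $f$, so $0\le\bar f\le L$. Since $\kappa c\to c_*$ in $L^2$, we have $\bar f1_{|\omega|\le\ell}\to f_*$ in $L^2$, and hence in $L^4$.

By (5) and (6) with $k=2$, $\operatorname{Var}U(G_\omega)\lesssim\|G_\omega\|^2\lesssim\ell^d/V$. Once $\ell\ge L$, clipping gives
$$\mathbb E\int_{|\omega|\le\ell}(\tilde f-\bar f)^4\le\ell^2\int_{|\omega|\le\ell}\operatorname{Var}U(G_\omega)\,d\omega\lesssim\frac{\ell^{2d+2}}V\to0 .\qquad∎$$

Since $P$ is a contraction on $L^4$, the estimate $\sigma^2(\tilde f)$ is consistent. Theorem 2(a) therefore gives confidence intervals whenever $\sigma^2(f_*)>0$. Likewise, (4) has asymptotic level $\alpha$ whenever Theorem 2(b) applies with $f_*\ne0$.

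## 5. Lower bounds for estimation

The next lemma bounds the information in any finite design in $D$.

**Lemma 10.** Let $a\in C_c^\infty$ be real, even and nonzero, with $\hat a^2\le f$. Put $D^+=D+\operatorname{supp}a$. Let $\Omega$ be the covariance matrix under $f$ at distinct sites $x_1,\dots,x_n\in D$.

For real even $\psi\in L^2\cap L^\infty$, the matrix corresponding to $f+\hat a^2\psi$ is $\Omega^{1/2}(I+N_\psi)\Omega^{1/2}$. Here $N_\psi$ is symmetric, linear in $\psi$, and satisfies
$$\|N_\psi\|_{op}\le\|\psi\|_\infty,\qquad \|N_\psi\|_{HS}^2\le|D^+|\,\|\psi\|^2 .$$

*Proof.* The matrix $\Omega$ is invertible, since $f>0$ almost everywhere on some open set. Define $F:\mathbb R^n\to L^2(D^+)$ by $Fy=\sum_iy_i\,a(\cdot-x_i)$. Since $\hat a^2\le f$, we have $F^*F\le\Omega$. Thus $F_0=F\Omega^{-1/2}$ is a contraction.

If $M_\psi$ is the Fourier multiplier with symbol $\psi$, then $N_\psi=F_0^*M_\psi1_{D^+}F_0$. Finally, $\|M_\psi\|_{op}=\|\psi\|_\infty$ and $\|M_\psi1_{D^+}\|_{HS}^2=|D^+|\|\psi\|^2$. ∎

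### Proof of Theorem 3

We may assume $\sigma^2(f)>0$. Fix $\epsilon\in(0,1/3)$. As $f$ is positive and continuous, there is an even $\beta\in C_c^\infty$ with $0\le\beta\le(1-\epsilon)\sqrt f$ everywhere and $\beta\ge(1-2\epsilon)\sqrt f$ on $\{|\omega|\le1/\epsilon\}$.

The space $C_c^\infty$ is dense in the Schwartz space, and $f$ has a polynomial lower bound. Hence there is a real even $a\in C_c^\infty$ with $|\hat a-\beta|\le\epsilon\sqrt f$. Then $\hat a^2\le f$, and $\hat a^2\to f$ pointwise as $\epsilon\to0$.

Take a nonzero even $\psi\in C_c^\infty$ and put $\varphi=\hat a^2\psi$. Condition on the sites. By Lemma 10, for $|\theta|\le\Delta/\sqrt V$ the Fisher information in the model $f+\theta\varphi$ is
$$\mathcal I(\theta)=\tfrac12\|(I+\theta N_\psi)^{-1}N_\psi\|_{HS}^2\le(\tfrac12+o(1))V\|\psi\|^2,$$
uniformly in the sites.

The van Trees inequality [15] bounds the Bayes quadratic risk for a target $q(\theta)$ from below by $(\mathbb Eq'(\theta))^2/(\mathbb E\mathcal I(\theta)+\mathcal I_0)$. Here $\mathcal I_0$ is the information of a smooth prior density that vanishes at the endpoints of its interval.

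Use the squared-cosine prior on $|\theta|\le\Delta/\sqrt V$, for which $\mathcal I_0=\pi^2V/\Delta^2$. With $q(\theta)=Q(f+\theta\varphi)$, symmetry of the prior gives $\mathbb Eq'(\theta)=2\langle\Pi f,\varphi\rangle$. The lower limit in the theorem is therefore at least
$$\frac{4\langle\hat a^2\Pi f,\psi\rangle^2}{\|\psi\|^2/2+\pi^2/\Delta^2}.$$
As $\Delta\to\infty$ and $\psi\to\hat a^2\Pi f$ in $L^2$, this tends to $8\int\hat a^4(\Pi f)^2$. By dominated convergence, that tends to $\sigma^2(f)$ as $\epsilon\to0$. ∎

### Proof of Theorem 4

For the stated tuning, Theorem 1 bounds the risk by a constant times $V^{-1}+\lambda^{-4s}+\rho^{-16r/d}\lesssim\varepsilon^2$.

For the lower bound $V^{-1}$, apply Theorem 3 to $f=(1+|\omega|^2+\omega_1^2)^{-d-r}$, for which $\sigma^2(f)>0$. If $L$ is large, the perturbations used there eventually belong to $\mathcal F$.

For the lower bound $\lambda^{-4s}$, fix a radial $a\in C_c^\infty$ with $a\ge0$, $\int a=1$, and support in $\{|h|\le1/(6\sqrt d)\}$. Set
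$$c_0=a*a,\qquad f_0=\hat a^2. \tag{12}$$
Then $c_0$ is supported in $\{|h|\le1/3\}$, $f_0$ is a radial Schwartz function, and $f_0\ge1/4$ on $[-1,1]^d$.

Choose $k_0\ge1$ with $\sum_{k\ge k_0}2^{-ks}\le1$. For a sequence $\theta$ of zeros and ones, put
$$f_\theta(\omega)=f_0(\omega)\Big(1+\sum_{k\ge k_0}\theta_k2^{-ks}\cos(2\pi2^k\omega_1)\Big). \tag{13}$$
Then $0\le f_\theta\le2f_0$. With $\mathbf e=(1,0,\dots,0)$, the covariance is
$$c_\theta=c_0+\sum_k\theta_k2^{-ks}q_k,\qquad q_k=\tfrac12\big[c_0(\cdot-2^k\mathbf e)+c_0(\cdot+2^k\mathbf e)\big].$$
The summands are supported in disjoint rotation-invariant sets. It follows that $t(x)\lesssim x^{-2s}$ and $\|f_\theta\|\ge\|f_0\|$, so $f_\theta\in\mathcal F$. It also follows that
$$Q(f_\theta)=Q(f_0)+\sum_k\theta_k4^{-ks}\|\Pi q_k\|^2 .$$
Here $\|\Pi q_k\|^2\to\|c_0\|^2/2$, using (11) when $\Pi=I-P$.

Let $k$ be the least integer with $2^k>\lambda+1$. Then $q_k$ vanishes on $D-D$, so the law of the data does not depend on $\theta_k$. Changing $\theta_k$, however, changes $Q$ by at least $2c_1\lambda^{-2s}$ for large $\lambda$, where $c_1>0$ is a constant. Let $\nu$ be the law of independent fair bits. For every estimator,
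$$\int\mathbb P_{f_\theta}\big(|\widetilde Q-Q(f_\theta)|\ge c_1\lambda^{-2s}\big)\,\nu(d\theta)\ge\tfrac12 . \tag{14}$$
This gives the lower bound $\lambda^{-4s}$. ∎

### Proof of Corollary 6

(a) Conditions (E1) and (E2) give $\tau(K)=O(K^{-1-2\delta})=o(V^{-1/2})$ and $K^d=o(\rho^4)$. They also give $f\in\mathcal H^2$, so
$$t(R)\le R^{-4}\int_{|h|>R}|h|^4c^2=o(R^{-4}).$$
For $d\le8$, each stated choice of $R$ therefore has $t(R)=o(V^{-1/2})$. Apply Theorems 1 and 2(a).

(b) Use (13) with $s=17/8$. The factor multiplying $f_0$ is $C^2$, with bounded derivatives up to order two, and $c_\theta(h)=O(|h|^{-17/8})$. Thus every $f_\theta$ satisfies (E1), for every $\delta$.

By (14) and the reverse Fatou lemma, some fixed $\theta$ satisfies
$$\limsup\mathbb P_{f_\theta}\big(|\widetilde Q-Q(f_\theta)|\ge c_1\lambda^{-17/4}\big)\ge\tfrac12 .$$
For $d\ge9$ we have $\sqrt V\lambda^{-17/4}\to\infty$. ∎

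## 6. Proof of Theorem 5

With $R=\varepsilon^{-1/(2s)}$ we have
$$R^{d/2}/V=R^{-2s}=\varepsilon,\qquad V\varepsilon\to\infty,\qquad \varepsilon^2V=R^d/V\to0 . \tag{15}$$

### Part (a)

The assumption on $\rho$ says that $K^d=o(\rho^4)$, and in particular $\rho\to\infty$.

The class $\mathcal F$ is relatively compact in $L^2$. Indeed, it is bounded, the operators $T\chi$ are compact, and $\|c-T\chi c\|\le\sqrt t+\sqrt\tau\to0$ uniformly over $\mathcal F$ as $R,K\to\infty$. To prove uniformity it therefore suffices to consider sequences with $f\to f_*$ in $L^2$. Necessarily $f_*\ne0$.

For isotropic sequences, $t(R)\le LR^{-2s}=o(R^{-d/2})$. Theorem 2(b) and Lemma 9 show that the rejection probability tends to $\alpha$.

If $Q/\varepsilon\to\infty$, then Theorem 1 and (15) give
$$\mathbb E(\widehat Q-Q)^2\lesssim Q/V+\varepsilon^2=o(Q^2).$$
By Lemma 9, the critical value in (4) is $O_{\mathbb P}(\varepsilon)$. The rejection probability therefore tends to $1$.

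### Part (b)

Use the isotropic density $f_0$ of (12) as the null hypothesis. Let $m=\lceil R\rceil$, and fix a nonzero $\beta\in C_c^\infty((0,1)^d)$ with $|\beta|\le1$. For $k\in\{0,\dots,m-1\}^d$, set
$$\psi_k(\omega)=\operatorname{sgn}(\omega_1\omega_2)\,\beta(m|\omega_1|-k_1,\dots,m|\omega_d|-k_d).$$
These functions are smooth and even, and they are odd in the single variable $\omega_1$. They have disjoint supports in $[-1,1]^d$, and $\|\psi_k\|^2=2^dm^{-d}\|\beta\|^2$.

For signs $\xi_k=\pm1$ and an amplitude $\zeta>0$, put
$$\psi_\xi=\zeta\sum_k\xi_k\psi_k,\qquad f_\xi=f_0(1+\psi_\xi).$$
Oddness in $\omega_1$ gives $P(f_0\psi_\xi)=0$. Hence $Q(f_\xi)=\|f_0\psi_\xi\|^2\ge c_2\zeta^2$ for a constant $c_2>0$. Choose $\zeta^2=\varepsilon'/c_2=o(\varepsilon)$.

For each integer $j\ge0$ we have $\|f_0\psi_\xi\|_{\mathcal H^j}=O(\zeta m^j)$. By interpolation, $\|f_0\psi_\xi\|_{\mathcal H^s}\lesssim\zeta m^s\to0$. Also $0\le f_\xi\le2f_0$ eventually, and $\|f_\xi\|\ge\|f_0\|$. So for large $\lambda$, every $f_\xi$ lies in $\mathcal F$ and has $Q(f_\xi)\ge\varepsilon'$.

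Condition on the sites, and let $\mathcal L_\xi$ be the likelihood ratio of $f_\xi$ to $f_0$. Apply Lemma 10 with $f=f_0$, and put $M=N_{\psi_\xi}N_{\psi_{\xi'}}$. Then $\|M\|_{op}\le\zeta^2\to0$. A Gaussian integration, followed by the power series of the logarithm, gives
$$\mathbb E_{f_0}\mathcal L_\xi\mathcal L_{\xi'}=\det(I-M)^{-1/2}\le\exp\big(\tfrac12\operatorname{tr}M+\|M\|_{HS}^2\big).$$
By Lemma 10 and (15), $\|M\|_{HS}^2\lesssim\zeta^4V\to0$.

Next, $\operatorname{tr}M=\zeta^2\xi^\top\mathcal G\xi'$, where $\mathcal G$ is the Gram matrix of the $N_{\psi_k}$ in the Hilbert–Schmidt inner product. Applying Lemma 10 to linear combinations of the $\psi_k$ shows that $\|\mathcal G\|_{op}\lesssim Vm^{-d}$.

Take $\xi$ and $\xi'$ independent and uniform. The inequality $\cosh x\le e^{x^2/2}$ gives
$$\mathbb E\exp\big(\tfrac12\zeta^2\xi^\top\mathcal G\xi'\big)\le\mathbb E\exp\big(\tfrac18\zeta^4|\mathcal G\xi|^2\big)\le\exp\big(O(\zeta^4V^2m^{-d})\big).$$
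By (15), the last exponent is $O(\zeta^4/\varepsilon^2)=o(1)$.

Thus the $\chi^2$-divergence of the uniform mixture of the alternatives from the null tends to zero, uniformly in $n$ and in the sites. So does the total variation distance. The average power of any test over the $f_\xi$ is therefore at most its rejection probability under $f_0$, plus $o(1)$. ∎
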